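\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\subjclass[2020]{Primary 05D05; Secondary 20D30, 06A07.}

\title{Frankl's conjecture for duals of subgroup lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

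\begin{abstract}
We prove Frankl's union-closed sets conjecture for the dual of the subgroup lattice of every finite group. That is, every nontrivial finite group has a meet-irreducible subgroup containing at most half of all subgroups. The same holds for the interval above any subnormal subgroup, and for every interval in a metanilpotent group. In each case the inequality can be made strict unless the lattice is Boolean, as predicted by a conjecture of Poonen. We apply these results to union-closed families and to lattices of subfields.

The method is to divide the lattice in two. On one part, a modular identity provides an injection. On the other, where that identity may fail, we average over a family of meet-irreducibles and bound a proportion of fixed points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study union-closed families that are ordered by inclusion in the same way as the subgroups of a finite group. Frankl conjectured that in any finite union-closed family with a nonempty member, some point belongs to at least half of the members. The conjecture has the following well-known equivalent form \cite{BS,Poonen}.

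\begin{conjecture}[Frankl]\label{con:Frankl}
Every finite lattice $L$ with at least two elements has a join-irreducible $j$ such that $|[j,\hat1]|\leq\frac12|L|$.
\end{conjecture}

Poonen \cite{Poonen} conjectured further that the inequality can be made strict when $L$ is not Boolean. For arbitrary families, the entropy method of Gilmer \cite{Gilmer} and its refinements \cite{AHS,Sawin} produce a point in slightly more than $38\%$ of the members. The full conjecture is known for modular lattices \cite{AN} and for lower semimodular lattices \cite{Reinhold}. Abdollahi, Woodroofe and Zaimi \cite{AWZ} proved it for lattices with a left-modular coatom, and for the subgroup lattice $L(G)$ of any finite group $G$.

Conjecture \ref{con:Frankl} is not self-dual, and passing to the dual of a class of lattices can change the problem entirely. For example, Reinhold's proof for lower semimodular lattices is very short, but only special cases \cite{CS} are known for upper semimodular lattices. The distinction matters for groups too. An \emph{intersection}-closed family isomorphic to $L(G)$ is covered by \cite{AWZ}, whereas a \emph{union}-closed family isomorphic to $L(G)$ requires Conjecture \ref{con:Frankl} for the dual lattice $L(G)^*$. To our knowledge this case has been open. We settle it, in Poonen's strong form:

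\begin{thm}\label{thm:group}
Every nontrivial finite group $G$ has a meet-irreducible subgroup $X$ with $|L(X)|\leq\frac12|L(G)|$. Unless $G$ is cyclic of squarefree order, $X$ can be chosen so that the inequality is strict.
\end{thm}

We obtain Theorem \ref{thm:group} from a result on intervals. Recall that a group is \emph{metanilpotent} if it has a nilpotent normal subgroup with nilpotent quotient.

\begin{thm}\label{thm:interval}
Let $H$ be a proper subgroup of a finite group $G$. Suppose that $H$ is subnormal in $G$, or that $G$ is metanilpotent. Then the interval $[H,G]$ has a meet-irreducible $X$ with
\[
|[H,X]|\leq\tfrac12|[H,G]|,
\]
and the inequality can be made strict unless $[H,G]$ is Boolean.
\end{thm}

The Galois correspondence reverses inclusions, so Theorem \ref{thm:interval} has a direct consequence for fields:

\begin{cor}\label{cor:fields}
Let $k=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r=F$ be a tower of finite Galois extensions, with $r\geq1$. Then the lattice of fields between $k$ and $F$ satisfies Conjecture \ref{con:Frankl}.
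\end{cor}

The proof for $L(G)$ in \cite{AWZ} works at the top of a chief series, where a simple quotient is generated by two elements of prime power order. For the dual we work at the bottom. A normal subgroup of prime order is a left-modular atom, and is dealt with by \cite{AWZ}. But a minimal normal subgroup may have a large lattice of its own, none of whose atoms is left-modular in $L(G)$. Our main tool is a criterion that needs the modular identity on only part of the lattice. The remaining subgroups act nontrivially on a certain set, and they are controlled by counting fixed points. The classification of finite simple groups enters only through a theorem of Guralnick and Magaard \cite{GM}, and only for nonabelian minimal normal subgroups.

\medskip

Section \ref{sec:background} collects what we need about lattices, subnormal subgroups and fixed points. The criterion is proved in Section \ref{sec:criterion}. We apply it to abelian normal subgroups in Section \ref{sec:abelian}, and to nonabelian ones in Section \ref{sec:nonabelian}. In Section \ref{sec:applications} we deduce the results stated above, together with their form for set families.

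Groups, lattices and set families are finite throughout.

\section{Notation and background}\label{sec:background}

We refer to \cite{BS} for the various forms of Frankl's conjecture, and to \cite{Isaacs,KS} for finite group theory.

\subsection{Meet-irreducibles}

An element $x$ of a lattice $L$ is \emph{meet-irreducible} if there is an $x^+>x$ such that $y\geq x^+$ for all $y>x$. We call an element $x$ \emph{light} if $|[\hat0,x]|\leq\frac12|L|$, and \emph{strictly light} if the inequality is strict. Thus $L^*$ satisfies Conjecture \ref{con:Frankl} exactly when $L$ has a light meet-irreducible. We write $B_1$ for the two-element lattice.

Maximal subgroups are meet-irreducible in $L(G)$, but they do not suffice for Theorem \ref{thm:group}. The only maximal subgroup of the cyclic group of order $4$ contains two of its three subgroups.

\subsection{Modular pairs}

We say that $(m,y)$ is a \emph{modular pair} if
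\[
(y\vee m)\wedge z=y\vee(m\wedge z)\qquad\text{for all }z\geq y,
\]
and that $m$ is \emph{left-modular} if this holds for every $y$. Our modular pairs all come from Dedekind's law, in the following way.

\begin{lem}\label{lem:Dedekind}
Let $H\leq K\leq G$, and let $T$ be a subgroup of $G$ normalized by $K$. In the lattice $[H,G]$ we have $K\vee HT=KT$, and $HT\wedge Z=H(T\cap Z)$ for every $Z$. Moreover, $(HT,K)$ is a modular pair.
\end{lem}

\begin{proof}
Since $K$ and $H$ normalize $T$, both $KT$ and $HT$ are subgroups. Dedekind's law gives $HT\cap Z=H(T\cap Z)$ for $Z\geq H$. For $Z\geq K$ it gives $KT\cap Z=K(T\cap Z)$, and this is the join of $K$ with $H(T\cap Z)$.
\end{proof}

\subsection{Subnormal subgroups}

We use two standard facts, which can be found in \cite[Theorem 2.6]{Isaacs} and \cite[6.5.2]{KS}.

\begin{lem}\label{lem:subnormal}
Let $H$ be subnormal in $G$, and let $N$ be a minimal normal subgroup of $G$.
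\begin{enumerate}
\item $N$ normalizes $H$.
\item If $N$ is nonabelian and $T$ is one of its simple direct factors, then $H$ either contains $T$ or centralizes $T$.
\end{enumerate}
\end{lem}

\subsection{Fixed points}

For a prime $p$, write $[j]=(p^j-1)/(p-1)$. A $d$-dimensional space over $\F_p$ has $[d]$ hyperplanes, of which $[d-1]$ contain any given nonzero vector. We note that $[d]=p[d-1]+1>2[d-1]$.

\begin{lem}\label{lem:linear}
An invertible linear map of $\F_p^d$ that is not a scalar fixes at most half of the $1$-dimensional subspaces, and at most half of the hyperplanes.
\end{lem}

\begin{proof}
The second assertion is the first applied to the dual space. If the map has at most one eigenvalue in $\F_p$, then it fixes at most $[d-1]$ subspaces of dimension $1$. Otherwise $p\geq3$. Let one eigenspace have dimension $e$, where $1\leq e\leq d-1$. The other eigenspaces span a space of dimension at most $d-e$, so the number of fixed $1$-spaces is at most $[e]+[d-e]$. Now $[d-1]-[d-e]=p^{d-e}[e-1]\geq[e]-1$, so this number is at most $[d-1]+1$. Finally, $2[d-1]+2\leq3[d-1]+1\leq[d]$.
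\end{proof}

A group $A$ is \emph{almost simple} with \emph{socle} $T$ if $T\leq A\leq\Aut T$, where $T$ is nonabelian simple. Guralnick and Magaard determined the primitive groups in which a nonidentity element fixes more than half of the points; see also \cite{BG}. We need only the isomorphism types of the socles in the almost simple case.

\begin{thm}[Guralnick and Magaard \cite{GM}]\label{thm:GM}
Let $A$ be an almost simple primitive permutation group with socle $T$. If some nonidentity element of $A$ fixes more than half of the points, then $T$ is an alternating group, or a symplectic or orthogonal group over $\F_2$.
\end{thm}

\section{Pairing and averaging}\label{sec:criterion}

We start with the injection that lies behind the results of Reinhold \cite{Reinhold} and of Abdollahi, Woodroofe and Zaimi \cite{AWZ}, stated here in dual form.

\begin{lem}\label{lem:pairing}
Let $m$ and $z$ be elements of a lattice $L$ with $m\wedge z=\hat0$.
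\begin{enumerate}
\item The map $y\mapsto y\vee m$ is injective on the set of those $y\leq z$ for which $(m,y)$ is a modular pair.
\item If $m\neq\hat0$ and $(m,y)$ is a modular pair for all $y\leq z$, then $z$ is light. If $z$ is not strictly light, then $L\cong[\hat0,z]\times B_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1.) We recover $y$ as $(y\vee m)\wedge z=y\vee(m\wedge z)=y$.

(2.) As $m\nleq z$, no element $y\vee m$ lies below $z$. Hence sending $(y,0)$ to $y$ and $(y,1)$ to $y\vee m$ defines an order-preserving injection $[\hat0,z]\times B_1\to L$, and $z$ is light. If $z$ is not strictly light, then this map is a bijection. Its inverse sends $w$ to $(w\wedge z,\epsilon)$, where $\epsilon=1$ exactly when $w\nleq z$. The inverse is thus order-preserving also.
\end{proof}

The next result allows the modular identity to fail on a set of elements, provided that these elements are spread thinly over several candidates.

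\begin{thm}\label{thm:criterion}
Let $x_1,\dots,x_n$ be elements of a lattice $L$, where $n\geq1$, and let $\cA\subseteq L$. Suppose that
\begin{enumerate}
\item for each $i$ there are $m_i,z_i\in L$ with $m_i\nleq x_i$ and $m_i\wedge z_i=\hat0$, such that whenever $y\in\cA$ and $y\leq x_i$, we have that $y\leq z_i$, that $(m_i,y)$ is a modular pair, and that $y\vee m_i\in\cA$; and
\item each $y\in L\setminus\cA$ satisfies $y\leq x_i$ for at most $n/2$ indices $i$.
\end{enumerate}
Then some $x_i$ is light. If the bound in \textup{(2)} is strict for at least one $y\in L\setminus\cA$, then some $x_i$ is strictly light.
\end{thm}

\begin{proof}
We count the pairs $(y,i)$ with $y\leq x_i$. By (1) and Lemma \ref{lem:pairing}, the map $y\mapsto y\vee m_i$ injects the elements of $\cA$ that are below $x_i$ into the elements of $\cA$ that are not. Thus at most $n|\cA|/2$ of the pairs have $y\in\cA$. By (2), at most $n|L\setminus\cA|/2$ of them have $y\notin\cA$. Altogether
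\[
\frac1n\sum_{i=1}^n|[\hat0,x_i]|\leq\frac12|L|,
\]
with strict inequality under the additional hypothesis.
\end{proof}

It will be convenient to have a name for the conclusion of Lemma \ref{lem:pairing} (2).

\begin{defn}
A meet-irreducible $x$ of $L$ is \emph{good} if $x$ is strictly light, or if $L\cong[\hat0,x]\times B_1$.
\end{defn}

In either case, a good element is light.

\section{Abelian normal subgroups}\label{sec:abelian}

Throughout this section $H$ is a subgroup of $G$, and $N$ is an elementary abelian normal $p$-subgroup of $G$ that is not contained in $H$. We view $N$ as a vector space over $\F_p$, on which $G$ acts by conjugation, and we put $U=H\cap N$.

Let $W$ be maximal among the $H$-invariant proper subspaces of $N$ that contain $U$. Then $HW\cap N=W$. We may therefore choose a subgroup $X_W$ that is maximal subject to
\[
H\leq X_W\qquad\text{and}\qquad X_W\cap N=W.
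\]
We notice that $X_W$ normalizes $W$.

\begin{lem}\label{lem:XW}
The subgroup $X_W$ is meet-irreducible in $[H,G]$.
\end{lem}

\begin{proof}
If $Y>X_W$, then $Y\cap N$ is an $H$-invariant subspace properly containing $W$, and so is all of $N$. Thus $Y\geq X_WN$, while $X_WN>X_W$.
\end{proof}

In the coprime situation, the injection is available on the whole of $[H,X_W]$.

\begin{prop}\label{prop:coprime}
If $p$ does not divide $|G:C_G(N)|$, then $[H,G]$ has a good meet-irreducible.
\end{prop}

\begin{proof}
Take any $W$ as above. By Maschke's theorem there is an $X_W$-invariant subspace $T\neq1$ with $N=W\times T$. Then $T\cap X_W=1$, so Lemma \ref{lem:Dedekind} gives $HT\wedge X_W=H$, while $HT\neq H$. The same lemma shows that $(HT,K)$ is a modular pair for every $K\in[H,X_W]$. We apply Lemma \ref{lem:pairing} (2).
\end{proof}

In general $W$ need not have an invariant complement. This is where we average.

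\begin{prop}\label{prop:scalar}
If $H$ acts by scalars on $N/U$, then $[H,G]$ has a good meet-irreducible.
\end{prop}

\begin{proof}
Every hyperplane $W$ of $N$ that contains $U$ is $H$-invariant. We choose an $X_W$ for each such $W$, and apply Theorem \ref{thm:criterion} to this family. Let $S$ be the subgroup of $N_G(U)$ consisting of the elements that act by scalars on $N/U$. It contains both $H$ and $N$. We take $\cA=[H,S]$.

For condition (1), fix $W$ and some $v\in N\setminus W$, and let $T=\langle U,v\rangle$. Then $S$ normalizes $T$, and $T\cap X_W=T\cap W=U$. Put $m=HT$ and $z=X_W$. We have $m\nleq X_W$ since $v\notin X_W$, and $m\wedge z=HU=H$ by Lemma \ref{lem:Dedekind}. For each $K\in\cA$, that lemma also shows that $(m,K)$ is a modular pair and that $K\vee m=KT\leq S$.

For condition (2), let $K\in[H,G]$ with $K\nleq S$. Suppose first that $K\cap N\neq U$, and take $u\in(K\cap N)\setminus U$. If $K\leq X_W$ then $u\in W$, and this holds for fewer than half of the hyperplanes $W\geq U$. Suppose next that $K\cap N=U$. Then $K$ normalizes $U$, and so some $g\in K$ acts on $N/U$ as a nonscalar map. If $K\leq X_W$ then $g$ fixes the hyperplane $W/U$. By Lemma \ref{lem:linear}, this holds for at most half of the $W$.

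If $S\neq G$, then $G$ is an element outside $\cA$ that lies below no $X_W$. Theorem \ref{thm:criterion} then gives a strictly light $X_W$. If $S=G$, then our verification of (1) shows that Lemma \ref{lem:pairing} (2) applies to any $X_W$. In both cases we obtain a good element, by Lemma \ref{lem:XW}.
\end{proof}

\begin{example}
Let $G=S_4$ and $H=1$, and let $N$ be the normal Klein four-group. For the three subgroups $X_W$ we may take the cyclic subgroups of order $4$. None of them leaves invariant a complement to its $W$ in $N$, so the argument of Proposition \ref{prop:coprime} does not apply. Here $S=N$. Each $X_W$ contains two of the five subgroups of $S$, and every other subgroup of $G$ lies in at most one $X_W$.
\end{example}

\section{Nonabelian normal subgroups}\label{sec:nonabelian}

The hyperplanes of the previous section will now be replaced by the points of a primitive action. Not every such action will serve, as the natural action of a symmetric group shows. We first check that a suitable one always exists.

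\begin{prop}\label{prop:action}
Every almost simple group has a faithful primitive action in which each nonidentity element fixes at most half of the points.
\end{prop}

\begin{proof}
Let $A$ be almost simple with socle $T$. Since $T$ is not nilpotent, it is not contained in the Frattini subgroup, so some maximal subgroup of $A$ does not contain $T$. The action on its cosets is faithful and primitive. By Theorem \ref{thm:GM}, we are done unless $T$ is alternating, or is symplectic or orthogonal over $\F_2$.

For each remaining $T$ we give an action of $\Aut T$ that has the required bound on fixed points, and in which $T$ is primitive. We then restrict this action to $A$. The facts used about automorphism groups and maximal subgroups are standard \cite{KL,Wilson}. In view of the isomorphisms $\Omega_4^-(2)\cong A_5$, $\Sp_4(2)'\cong A_6$, $\Omega_6^+(2)\cong A_8$ and $\Omega_6^-(2)\cong\PSp_4(3)$, the following cases are exhaustive.

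\smallskip
\noindent\emph{Case 1: $T=A_n$ with $n\neq6$.} We let $\Aut T=S_n$ act on the subsets of size $k=\lfloor(n-1)/2\rfloor$. A nonidentity permutation sends some $i$ to some $j\neq i$, and any subset that it fixes contains both or neither of $i$ and $j$. The proportion of such subsets is
\[
1-\frac{2k(n-k)}{n(n-1)}.
\]
This is at most $\frac12$ exactly when $(n-2k)^2\leq n$, which holds since $n-2k\leq2$ and $n\geq5$.

\smallskip
\noindent\emph{Case 2: $T=A_6$.} Here $\Aut T=\mathrm{P}\Gamma\mathrm{L}_2(9)$ acts on the $10$ points of the projective line. A nonidentity element that fixes three points is conjugate to the field automorphism, and so fixes exactly four.

\smallskip
\noindent\emph{Case 3: $T=\Sp_{2m}(2)$ with $m\geq3$, or $T=\PSp_4(3)$.} In these cases $\Aut T$ is contained in $\mathrm{PGL}_{2m}(2)$ or $\mathrm{PGL}_4(3)$, respectively. We use the action on $1$-dimensional subspaces, and apply Lemma \ref{lem:linear}.

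\smallskip
\noindent\emph{Case 4: $T=\Omega^{\varepsilon}_{2m}(2)$ with $m\geq4$ and $\varepsilon=\pm$.} Call the nonzero singular vectors of the natural module \emph{points}, and the totally singular $2$-spaces \emph{lines}. We use the action on lines, in which the stabilizers in $T$ are maximal parabolic subgroups.

There are $P=2^{2m-1}+\varepsilon2^{m-1}-1$ points. Each line has $3$ points, and each point is on the same number $r\geq27$ of lines, so there are $rP/3$ lines. The hyperplane $v^\perp$ contains $2^{2m-2}-1$ points if $v$ is nonsingular, and $2^{2m-2}+\varepsilon2^{m-1}-1$ points if $v$ is singular. The proportion $h$ of points in any hyperplane therefore satisfies
\[
h\leq\frac{2^{2m-2}+2^{m-1}-1}{2^{2m-1}-2^{m-1}-1}\leq\frac35,
\]
where we have used $m\geq4$. A line meets a hyperplane in one or three points. If $x$ is the proportion of lines that lie in the hyperplane, then counting incidences gives $1+2x=3h$, so that $x\leq\frac25$.

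Let $g$ be a nonidentity element of $\mathrm{O}^\varepsilon_{2m}(2)$. The vectors fixed by $g$ lie in a hyperplane, so at most $\frac25$ of the lines are fixed pointwise. Any other fixed line contains at least two points $u$ with $gu\neq u$, and is determined by any one of them as $\langle u,gu\rangle$. There are thus at most $P/2$ such lines. In total, $g$ fixes a proportion of at most
\[
\frac25+\frac{3}{2r}\leq\frac25+\frac1{18}<\frac12
\]
of the lines.

We have $\Aut T=\mathrm{O}^\varepsilon_{2m}(2)$ except when $T=\Omega_8^+(2)$. In that case $\Aut T$ still acts on the lines, and an element $g$ outside $\mathrm{O}_8^+(2)$ sends each point $u$ to a totally singular $4$-space $g(u)$, preserving incidence. A fixed line through $u$ must then lie in $g(u)$. This leaves at most $7$ of the $35$ lines through $u$, so $g$ fixes at most $\frac15$ of all lines.
\end{proof}

\begin{prop}\label{prop:component}
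Let $T$ be a simple direct factor of a nonabelian minimal normal subgroup of $G$. If the subgroup $H$ centralizes $T$, then $[H,G]$ has a strictly light meet-irreducible.
\end{prop}

\begin{proof}
Let $R=N_G(T)$ and $C=C_G(T)$, so that $R/C$ is almost simple with socle $TC/C\cong T$. Let $R/C$ act on a set $\Omega$ as in Proposition \ref{prop:action}. For $\omega\in\Omega$, let $X_\omega$ be the stabilizer of $\omega$ in $R$. Then $H\leq C\leq X_\omega$. Moreover $X_\omega$ is a maximal subgroup of $R$ that does not contain $T$, so $X_\omega T=R$.

We claim that $X_\omega$ is meet-irreducible in $[H,G]$. Let $Y>X_\omega$. If $Y\leq R$, then $Y=R$. Otherwise take $g\in Y\setminus R$. Then $T^g$ is a different simple factor of the same minimal normal subgroup, so $T^g\leq C\leq Y$. Conjugating back by $g^{-1}\in Y$ gives $T\leq Y$. Thus $Y\geq R$ in either case, which proves the claim.

We apply Theorem \ref{thm:criterion} to the family $(X_\omega)_{\omega\in\Omega}$, with
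\[
\cA=[H,C]\cup\{KT:K\in[H,C]\}.
\]
For condition (1) we take $m=HT$ and $z=C$ for every $\omega$. Then $m\nleq X_\omega$, and $m\wedge z=H(T\cap C)=H$. The members of $\cA$ below $X_\omega$ are exactly the subgroups $K\in[H,C]$. For each of them $(m,K)$ is a modular pair by Lemma \ref{lem:Dedekind}, and $K\vee m=KT\in\cA$.

For condition (2), let $K\in[H,G]\setminus\cA$, and take $g\in K\setminus C$. If $g\notin R$, then $K$ lies in no $X_\omega$. If $g\in R$, then $g$ has nontrivial image in $R/C$, and so lies in $X_\omega$ for at most half of the $\omega$.

Finally, the primitive group $R/C$ is not cyclic of prime order. Its point stabilizers are therefore nontrivial, and each fixes only one point. It follows that any given $X_\omega$ is outside $\cA$, and lies below only one of the $|\Omega|>2$ members of our family. Hence some $X_\omega$ is strictly light.
\end{proof}

\section{Applications to union-closed families and fields}\label{sec:applications}

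We now assemble the results of the last two sections.

\begin{proof}[Proof of Theorem \ref{thm:interval}]
We first show that $[H,G]$ has a good meet-irreducible. Factoring out the core of $H$ changes neither the lattice nor the hypotheses, so we may assume that this core is trivial. Let $N$ be a minimal normal subgroup of $G$. Then $N\nleq H$.

Suppose that $G$ is metanilpotent. Then $N$ is an elementary abelian $p$-group, and is centralized by the Fitting subgroup. Thus $G/C_G(N)$ is nilpotent. This group acts faithfully and irreducibly on $N$, so it has no nontrivial normal $p$-subgroup, and its order is prime to $p$. Proposition \ref{prop:coprime} applies.

Suppose that $H$ is subnormal. If $N$ is abelian, then $H$ and $N$ normalize each other by Lemma \ref{lem:subnormal} (1). All commutators of $H$ with $N$ then lie in $H\cap N$, so $H$ acts trivially on $N/(H\cap N)$, and Proposition \ref{prop:scalar} applies. If $N$ is nonabelian, then some simple factor $T$ of $N$ is not contained in $H$. By Lemma \ref{lem:subnormal} (2), $H$ centralizes $T$, and Proposition \ref{prop:component} applies.

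In all cases there is a good meet-irreducible $X$, and this gives the weak inequality. We prove the strict inequality by induction on $|[H,G]|$. Assume that $[H,G]$ is not Boolean. If $X$ is not strictly light, then $[H,G]\cong[H,X]\times B_1$. So $[H,X]$ is not Boolean, and in particular $H<X$. The pair $H<X$ inherits the hypothesis of the theorem. By induction, $[H,X]$ has a strictly light meet-irreducible $Y$. Then $(Y,1)$ is meet-irreducible in $[H,X]\times B_1$, and has the same proportion of elements below it as does $Y$ in $[H,X]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Take $H=1$ in Theorem \ref{thm:interval}. By Ore's theorem, $L(G)$ is distributive only when $G$ is cyclic \cite[Theorem 1.2.3]{Schmidt}, so $L(G)$ is Boolean only when $G$ is cyclic of squarefree order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
Let $E$ be a Galois closure of the separable extension $F/k$. Each group $\Gal(E/F_i)$ is normal in $\Gal(E/F_{i-1})$, so $H=\Gal(E/F)$ is a proper subnormal subgroup of $G=\Gal(E/k)$. The lattice of intermediate fields is dual to $[H,G]$, and we apply Theorem \ref{thm:interval}.
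\end{proof}

Explicitly, Corollary \ref{cor:fields} gives an intermediate field other than $k$ that is not a compositum of smaller intermediate fields, and that lies in at most half of all intermediate fields.

In Frankl's original language, our result reads as follows.

\begin{cor}
Let $\cF$ be a union-closed family. Suppose that $\cF$, ordered by inclusion, is isomorphic to the subgroup lattice of a nontrivial group, or more generally to an interval as in Theorem \ref{thm:interval}. Then some point lies in at least half of the members of $\cF$. If $\cF$ is not a Boolean lattice, then some point lies in more than half of them.
\end{cor}

\begin{proof}
Let $M\in\cF$ be the meet-irreducible given by Theorem \ref{thm:interval}, and take a point $a\in M^+\setminus M$. If $F\in\cF$ is not contained in $M$, then $F\cup M\supseteq M^+$, and so $a\in F$. Thus $a$ lies in every member of $\cF$ that is not below $M$.
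\end{proof}

\begin{rem}
Propositions \ref{prop:coprime}, \ref{prop:scalar} and \ref{prop:component} each place a condition on a single normal subgroup, so they apply to further intervals $[H,G]^*$. They do not cover all such intervals, and we have not been able to treat an arbitrary subgroup $H$, even for solvable $G$. The obstacle is that there may be too few $H$-invariant subgroups of $N$ to average over. Conjecture \ref{con:Frankl} for general lattices also remains open.
\end{rem}

\end{document}
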